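\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathcal P}
\newcommand\irr{\operatorname{irr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Time and band limiting for matrix weights]{Time and band limiting for matrix valued functions:\\ the weights that admit a commuting differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all smooth real matrix weights whose time-and-band limiting operator commutes with a nondegenerate differential operator of order bounded independently of the time limit. They are the direct sums of weights $wH$, where $w$ is a Hermite, Laguerre or Jacobi weight and $H$ is a matrix polynomial whose determinant vanishes only at the endpoints. The commuting operator can be chosen to determine all but a bounded number of the eigenfunctions of the integral operator. Bispectrality turns out to be neither necessary nor sufficient.
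\end{abstract}

\maketitle

\section{Introduction}

Suppose that a signal is a combination of the first few functions of an orthogonal basis, and that it is observed, with noise, on only a part of its domain. What can be recovered is described by the eigenfunctions of an integral operator $S$, the time-and-band limiting operator. They are hard to compute directly, because the eigenvalues of $S$ cluster. For the Fourier transform this difficulty was removed at Bell Labs by a second order differential operator commuting with $S$, see \cite{SP61}. Gr\"unbaum \cite{G83} found such an operator for the Hermite, Laguerre and Jacobi polynomials.

\medskip

Gr\"unbaum, Pacharoni and Zurri\'an \cite{GPZ17} proved that the phenomenon persists for a family of $2\times2$ weights coming from analysis on spheres. Later work has enlarged the supply of examples, starting from \emph{bispectral} families, that is, from eigenfunctions of a differential operator with matrix eigenvalues. In \cite{GPZ20} a second order commuting operator is built, following Perline \cite{Per87}, under an additional algebraic condition on the weight. Eijsvoogel \cite{E22} verified this condition for families of arbitrary size, and found others where computations indicate that it fails. The most general result known to us is that of Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ24}. It gives a commuting operator of positive order for self-adjoint bispectral Darboux transformations of a classical family times the identity matrix, polynomial or not, under a genericity assumption. For recent work on Dunkl families see \cite{CG26,T26}. In the negative direction, \cite{GPZ20} presents computer evidence that a certain bispectral weight has no commuting operator of order two.

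\medskip

Here we give a necessary and sufficient condition, assuming only that the weight is real, smooth and positive definite, with finite moments. A nondegenerate commuting operator of bounded order exists exactly when, after a constant change of basis, the weight is a direct sum of blocks
$$w(x)H(x),$$
with $w$ classical and $H$ a matrix polynomial that is invertible at every complex number other than the endpoints. See Theorem \ref{main}. The commuting operator can then be taken with scalar leading coefficient, and with simple eigenvalues up to a bounded number of exceptions. The last point answers in part the spectral question left open in \cite{GPZ17}.

The condition is not comparable with bispectrality. We prove the nonexistence conjectured in \cite{GPZ20}, for all orders up to the time limit and arbitrary smooth coefficients. We also exhibit a weight that is not bispectral and has an explicit commuting operator of order two.

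\medskip

The existence proof starts with a dimension count, a method due in this subject to Casper and Yakimov \cite{CY20} and used in \cite{CGYZ24}. We count operators that are symmetric for $w$ and divide them by $H$, so that no Darboux transformation is needed. A perturbation then makes the operators commute with one another, and this controls their leading coefficients and spectra. The converse rests on Deligne's index formula.

\section{Preliminaries}

A \emph{weight} on $(a,b)$, $-\infty\le a<b\le\infty$, is a $C^\infty$ function $W$ with values in the real symmetric positive definite $R\times R$ matrices, all of whose moments are finite. A star denotes transposition, without complex conjugation. The weights $W$ and $C^*WC$, with $C$ real, constant and invertible, are \emph{equivalent}. A weight is \emph{irreducible} if it is not equivalent to a direct sum of smaller ones. Our operators act from the left on column vectors. Transposing and working row by row gives the conventions of \cite{GPZ17}.

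Let $\PP=\RR[x]^R$, and let $V_N\subset\PP$ consist of the polynomials of degree at most $N$. For $\alpha\in(a,b)$ put
$$\langle f,g\rangle=\int_a^bf^*Wg\,dx,\qquad \langle f,g\rangle_\alpha=\int_a^\alpha f^*Wg\,dx.$$
If $Q_n$ are the orthonormal matrix polynomials, the time-and-band limiting operator on $L^2((a,\alpha),W)$ is
$$(Sf)(x)=\int_a^\alpha\sum_{n=0}^NQ_n^*(x)Q_n(y)\,W(y)f(y)\,dy.$$
Thus $Sf$ is the element of $V_N$ with $\langle Sf,g\rangle=\langle f,g\rangle_\alpha$ for all $g\in V_N$. In particular $S$ is invertible on $V_N$.

The \emph{classical} weights are, with $\tau>0$ and $\beta,\gamma>-1$,
$$e^{-\tau(x-x_0)^2},\qquad |x-p|^\beta e^{-\tau|x-p|},\qquad (x-a)^\beta(b-x)^\gamma,$$
on the line, on a half-line with endpoint $p$, and on a bounded interval. Let $\sigma$ be the polynomial that equals $\prod|x-p|$ on $(a,b)$, the product being over the finite endpoints, and put
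$$\varphi=(x-\alpha)\sigma.$$
For classical $w$ the operator $D=w^{-1}\partial\sigma w\partial$, $\partial=d/dx$, is symmetric on polynomials and does not raise degrees.

\subsection{Differential operators}
For $T=\sum_{k\le r}F_k\partial^k$ let $T^*=\sum(-\partial)^kF_k^*$. The concomitant is the bilinear differential expression $\{f,g\}$ with
$$\{f,g\}'=(Tf)^*g-f^*T^*g.$$
We call $T$ \emph{formally symmetric} if $WT=T^*W$.

Suppose that $T$ has polynomial coefficients and $WT=\pm T^*W$. For $p\in\{a,\alpha,b\}$ put $B_p(f,g)=\lim_{x\to p}\{f,Wg\}$. If $p$ is finite and $f,g$ are smooth up to $p$, the limit exists because $\{f,Wg\}'$ is integrable. It depends only on the derivatives of $f,g$ at $p$ of order less than $r$. Indeed, let $\eta$ be a cutoff equal to $1$ near $p$ and supported within distance $\epsilon$ of $p$. Up to sign, $B_p(f,g)$ is the integral of $\{\eta f,Wg\}'$ over one side of $p$. If $f$ vanishes to order $r$, then $T(\eta f)$ stays bounded as $\epsilon\to0$, and the integral tends to zero. The same argument applies to $g$. It also shows that $B_p$ vanishes on polynomials when $p$ is infinite.

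We call $T$ \emph{admissible} if it has real polynomial coefficients, is formally symmetric on $(a,b)$, and $B_a=B_\alpha=B_b=0$. Given the first two conditions, the third says that $T$ is symmetric on $\PP$ for both inner products. By Hermite interpolation it is enough to check this symmetry on $V_N$ if $N\ge2r$, or if $N\ge r$ and $a=-\infty$.

Now let $T$ have arbitrary real smooth coefficients on $(a,\alpha)$. We say that $T$ \emph{commutes with $S$} if on $V_N+C_c^\infty(a,\alpha)^R$ it takes values in $L^2$, is symmetric for $\langle\,,\rangle_\alpha$, and satisfies $TS=ST$. We call $T$ \emph{nondegenerate} if, for each $c\in\CC$, the smooth solutions of $Tf=cf$ on $(a,\alpha)$ form a finite dimensional space. This holds if $T$ has positive order and its leading coefficient is invertible.

Two remarks explain the form of our problem. For every weight, the operator $W^{-1}\partial^{N+1}W\partial^{N+1}$ commutes with $S$, for the trivial reason that it kills $V_N$. So one must bound the order independently of $N$, and finitely many values of $N$ are irrelevant. Also, if $w$ is classical and $W'$ is arbitrary, the operator of \cite{G83} extended by zero commutes with $S$ for $w\oplus W'$. Nondegeneracy excludes this.

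\subsection{Singular points and indices}
For $p\in\CC\cup\{\infty\}$ let $z=x-p$ or $z=1/x$, and put $K_p=\CC((z))^R$ and $O_p=\CC[[z]]^R$. A \emph{formal solution} at $p$ is a finite sum of terms $e^qz^\gamma(\log z)^ku$, with $u\in K_p$, $\gamma\in\CC$, and $q$ a polynomial without constant term in a root of $1/z$. We call $q$ an \emph{exponential part}, and measure its degree in $1/z$. The index of a linear map is $\dim\ker-\dim\operatorname{coker}$.

By the Euclidean algorithm, a matrix differential operator $P$ over $\CC(x)$ becomes diagonal after multiplication on both sides by invertible operators over $\CC(x)$. If no diagonal entry is zero, $P$ is \emph{holonomic}, and its \emph{rank} $n$ is the sum of the orders of these entries. Otherwise $Pf=0$ has infinitely many independent solutions with support in any given interval. The diagonal form reduces the following classical facts, for holonomic $P$, to the scalar case. See \cite[Chapter 3]{PS03}, \cite{W65}, \cite{M74} and \cite[II.6]{D70}.

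\begin{itemize}
\item[(F1)] The solutions of $P$ and of $P^*$ form spaces of dimension $n$, paired perfectly by $\{\,,\}$. This holds for analytic solutions away from a finite set, and for formal solutions at every $p$. There is a basis of formal solutions each having a single exponential part. The sum $\irr_p$ of the degrees of these parts is the same for $P$ and $P^*$.
\item[(F2)] Along any ray at $p$, each of these basic formal solutions is the termwise differentiable asymptotic expansion of a true solution. If $\irr_p=0$, the series converge and the solutions have moderate growth.
\item[(F3)] The index of $P$ on $K_p$ is zero. For every sufficiently large finite set $\Sigma\ni\infty$, its index on the rational vector functions with poles in $\Sigma$ is $n(2-|\Sigma|)-\sum_{p\in\Sigma}\irr_p$.
\end{itemize}

We also use that a nonzero scalar operator $\sum F_k\partial^k$ with polynomial coefficients has index $\max_k(k-\operatorname{ord}_pF_k)$ on $\CC[[x-p]]$, see \cite{M74}.

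\section{Integral and differential operators}

We first turn commutation into an algebraic condition.

\begin{prop}\label{crit}
An admissible operator that preserves $V_N$ commutes with $S$. Conversely, suppose that $T$ has order at most $r\le N$ and commutes with $S$. Then $T$ is formally symmetric on $(a,\alpha)$, has polynomial coefficients of degree at most $2r$, and raises degrees by at most $r$. It preserves $V_N$ and $x^NO_\infty$, and it is symmetric on $V_N$ for both inner products.
\end{prop}

\begin{proof}
In the first case we have, for $g\in V_N$,
$$\langle STf,g\rangle=\langle Tf,g\rangle_\alpha=\langle f,Tg\rangle_\alpha=\langle Sf,Tg\rangle=\langle TSf,g\rangle.$$
Conversely, symmetry on $C_c^\infty$ is formal symmetry, and $TV_N=TSV_N=STV_N\subset V_N$. Symmetry for $\langle\,,\rangle$ follows from $\langle f,g\rangle=\langle S^{-1}f,g\rangle_\alpha$ on $V_N$. Applying $T$ to the monomials of degree at most $r$ shows that its coefficients are polynomials. So $T=\sum_jx^j\Gamma_j(x\partial)$, with matrix polynomials $\Gamma_j$ of degree at most $r$. As $T$ preserves $V_N$, we have $\Gamma_j(k)=0$ whenever $0\le k\le N<k+j$. Hence $\Gamma_j=0$ for $j>r$, and $\Gamma_j(k)=0$ for $N-j<k\le N$ when $1\le j\le r$. The remaining claims follow.
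\end{proof}

\begin{thm}\label{main}
For a weight $W$ the following are equivalent.
\begin{itemize}
\item[(a)] There is $r$ such that, for every $\alpha$ and infinitely many $N$, some nondegenerate differential operator of order at most $r$ commutes with $S$.
\item[(b)] $W$ is equivalent to $w_1H_1\oplus\dots\oplus w_kH_k$, where each $w_i$ is a classical weight on $(a,b)$ and each $H_i$ is a matrix polynomial whose determinant has no zeros in $\CC\setminus\{a,b\}$.
\item[(c)] There are integers $\kappa,N_0\ge1$ with the following property. For every $\alpha$ and every $N\ge N_0$, some admissible operator $T$ of order $4\kappa+4$, with leading coefficient $\varphi^{2\kappa+2}I$, commutes with $S$ and has at least $R(N+1)-\kappa$ distinct eigenvalues on $V_N$.
\end{itemize}
If the $H_i$ have degree at most $s$, then $N_0$ depends only on $R$ and $s$, and one can take
\begin{equation}\label{kappa}
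\kappa=R^2+R^2(s+1)(Rs+1).
\end{equation}
\end{thm}

The weight of \cite{GPZ17} satisfies (b): it is $(1-x^2)^{n/2-1}H$ with $\det H=p(n-p)(1-x^2)^2$. So do the Hermite, Laguerre and Gegenbauer type weights of \cite{E22}, for all positive values of their free parameters. Since $\dim V_N=R(N+1)$, the theorem has the following consequences.

\begin{cor}
For $T$ as in (c), the multiple eigenspaces of $T$ in $V_N$ have total dimension at most $2\kappa$. All other eigenfunctions of $T$ in $V_N$ are eigenfunctions of $S$.
\end{cor}

\begin{cor}
Up to constant factors, the only scalar weights satisfying (a) are the classical ones.
\end{cor}

Clearly (c) implies (a). The other two implications use five auxiliary propositions, which we defer to Section \ref{aux}.

\subsection{Construction of the commuting operator}
We prove that (b) implies (c). First let $W=wH$ with $\deg H\le s$. Let $\kappa$ be given by \eqref{kappa}, and fix $m\ge2\kappa+1$. Throughout, $N$ is large in terms of $R,s,m$ only.

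\medskip
\noindent\emph{Step 1: a dimension count.}
Let $\mathcal E$ be the space of operators
$$X=\sum_{i=0}^{m+s}\sum_{j=0}^m\big(C_{ij}x^iD^j+C_{ij}^*D^jx^i\big),$$
where the $C_{ij}$ are real matrices, symmetric when $ij=0$. By Proposition \ref{normal},
\begin{equation}\label{dimE}
\dim\mathcal E=R^2m(m+s)+\tfrac12R(R+1)(2m+s+1).
\end{equation}
Let $V$ be any subspace of dimension $R(N+1)$ with $V_{N-1}\subset V\subset V_{N+1}$. Let $\mathcal C(V)$ be the space of operators $T=H^{-1}X$, $X\in\mathcal E$, that are admissible and preserve $V$. We claim that
\begin{equation}\label{count}
\dim\mathcal C(V)\ge R(m+1)-\kappa.
\end{equation}
Since $WT=wX$, formal symmetry and $B_a=B_b=0$ are automatic. We count linear conditions on $X$ that ensure the rest. Put $d=\deg\det H\le Rs$.

\emph{The boundary form at $\alpha$.} By induction on the order,
$$wX=\sum_{j=0}^m\partial^ja_j\partial^j+\sum_{j=1}^m\big(\partial^jb_j\partial^{j-1}+\partial^{j-1}b_j\partial^j\big),$$
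with symmetric matrix functions $a_j$ and skew ones $b_j$ that depend linearly on $X$. If $a_j$ and $b_j$ vanish to order $j$ at $\alpha$, then $B_\alpha=0$. This takes $R^2m(m+1)/2$ conditions.

\emph{Polynomial coefficients.} We need $X\PP\subset H\PP$. The module $\PP/H\PP$ has dimension $d$, and it is a direct sum of parts killed by $(x-p)^d$, with $p$ a finite endpoint. The operator $D$ lowers the order of vanishing at $p$ by at most one. So the $p$-part of $Xf$ is zero for $f\in(x-p)^{m+d}\PP$. Hence at most $Rd(m+d)\le Rd(m+Rs+1)$ conditions are needed.

\emph{Invariance of $V$.} First require $XV\subset V_{N+s+1}$. Use a basis of $V$ formed by the monomials in $V_{N-1}$ and $R$ further vectors. As $X$ raises degrees by at most $m+s$, the number of conditions is at most
$$R^2\big(1+2+\dots+(m-2)\big)+R^2m=R^2m(m-1)/2+R^2.$$
Next put $\Lambda_j=x^j\RR[[1/x]]^R$ and $\Lambda=V+\Lambda_{N-1}$, so that $\Lambda\cap\PP=V$. It remains to require $XV\subset H\Lambda$. The space $H\Lambda$ has codimension $R(s+1)-d$ in $\Lambda_{N+s+1}$. By Cramer's rule it contains $\Lambda_{N-1-(R-1)s}$, and hence $XV_{N-1-Rs-m}$. So at most $(R(s+1)-d)R(m+Rs+1)$ further conditions are needed.

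The total is at most $R^2m^2+R^2+R^2(s+1)(m+Rs+1)$. Subtracting it from \eqref{dimE} gives \eqref{count}.

\medskip
\noindent\emph{Step 2: a commutative subspace.}
By Proposition \ref{perturb}, $V_N$ is a limit of spaces $V$ as above on which $\langle\,,\rangle_\alpha$ has simple eigenvalues relative to $\langle\,,\rangle$. Each element of $\mathcal C(V)$ is symmetric for both forms, so it is diagonal in their common eigenbasis. The commutator of two elements therefore kills $V_{N-1}$. It has order at most $4m\le N-1$, so it is zero.

Choose subspaces of dimension $R(m+1)-\kappa$ in these $\mathcal C(V)$, and pass to a convergent subsequence in the Grassmannian of $H^{-1}\mathcal E$. The limit is a space $\mathcal C\subset\mathcal C(V_N)$ of the same dimension, whose elements commute with one another.

\medskip
\noindent\emph{Step 3: leading coefficients.}
Let $T\in\mathcal C$ have order $r$ and leading coefficient $F$. Then $WF=(-1)^rF^*W$, so $F(x)$ is diagonalizable for $x\in(a,b)$. Its eigenvalues are real if $r$ is even and imaginary if $r$ is odd.

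Put $k=R^2s+1$. The operator $HT^{2k}$ is admissible for $wI$, has order $2kr$, and maps $V_N$ into $V_{N+s}$. By Proposition \ref{normal}(iii),
$$(F^2/\varphi^r)^k=H^{-1}G,\qquad G\text{ a polynomial of degree at most }s.$$
The right side has poles of order at most $Rs$ on the Riemann sphere. The eigenvalues of $F^2/\varphi^r$ are algebraic functions of degree at most $R$, so a pole of one of them would have order at least $1/R$. Since $k/R>Rs$, they have no poles, and they are constant.

If $r$ were odd, $F^2$ would have a nonzero eigenvalue $c\varphi^r$, which changes sign at $\alpha$. This is impossible, so $r=2j$, and $F/\varphi^j$ has constant eigenvalues.

Let $\mathcal F_j$ be the space of coefficients of $\partial^{2j}$ in the elements of $\mathcal C$ of order at most $2j$. Fix $x_0\in(a,\alpha)$. If $F\in\mathcal F_j$ and $F(x_0)=c\varphi(x_0)^jI$, then $F=c\varphi^jI$ by what we have just proved. So evaluation at $x_0$ embeds $\mathcal F_j$ in a space of commuting matrices that are self-adjoint for $W(x_0)$. It follows that $\dim\mathcal F_j\le R$, and that $\varphi^jI\in\mathcal F_j$ in case of equality. Moreover
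\begin{equation}\label{defect}
\sum_{j=0}^m(R-\dim\mathcal F_j)=\kappa.
\end{equation}

\medskip
\noindent\emph{Step 4: the spectrum.}
Let $\mathcal A$ be the commutative algebra generated by $\mathcal C$ and $I$. Its elements are admissible and preserve $V_N$. Call $j\ge1$ \emph{full} if $\mathcal A$ contains $R$ operators of order $2j$ with linearly independent leading coefficients, one of them $\varphi^jI$. A sum of full integers is full. By \eqref{defect}, at most $\kappa$ integers in $[1,m]$ are not full. For $j>m$ the pairs $\{i,j-i\}$, $1\le i\le\kappa+1$, are disjoint. So by induction every $j>m$ is full. With \eqref{defect}, this shows that the elements of $\mathcal A$ of order at most $2N$ form a space of dimension at least $R(N+1)-\kappa$.

This space acts faithfully on $V_N$. Indeed, suppose that $T$ belongs to it and kills $V_N$, and put $X=HT$. The scalar operators $Y=X_{il}\pm X_{li}$ satisfy $wY=\pm Y^*w$ and $B_\alpha=0$. They have order at most $2N$ and kill $N+1$ independent polynomials. By Proposition \ref{isotropy} they vanish.

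As $\mathcal A$ acts on $V_N$ by commuting symmetric operators, it therefore has at least $R(N+1)-\kappa$ joint eigenspaces. Choose $E\in\mathcal A$ of order $2m+2$ with leading coefficient $\varphi^{m+1}I$. For generic $T_0\in\mathcal C$, the operator $T=E+T_0$ separates the joint eigenspaces. It commutes with $S$ by Proposition \ref{crit}.

Finally, for a direct sum, apply this to every block with the same $m=2\kappa+1$, where $\kappa$ is \eqref{kappa} for the total size $R$. Add generic constants to the blocks to make their spectra disjoint. The values of \eqref{kappa} for the blocks add up to at most $\kappa$, so (c) follows. \qed

\subsection{The form of the weight}
We prove that (a) implies (b). We may assume that $W=W_1\oplus\dots\oplus W_k$ with irreducible blocks. Let $\rho\in\{0,1,2\}$ be the number of infinite endpoints.

Let $\mathcal S$ be the space of operators of order at most $r$, with real polynomial coefficients of degree at most $2r$, that are formally symmetric on $(a,b)$. The analogous spaces for $(a,\alpha)$ are finite dimensional and decrease as $\alpha$ grows. So they equal $\mathcal S$ for $\alpha$ near $b$, and we consider only such $\alpha$. By Proposition \ref{crit}, if $N\ge2r$, the operator $T$ given by (a) lies in $\mathcal S$, is admissible, and preserves $V_N$ and $x^NO_\infty$.

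\medskip
\noindent\emph{Step 1: a differential equation for $W$.}
Let $\mathcal G$ be the algebra generated by $\RR(x)$ and $\mathcal S$. It is stable under $Y\mapsto Y^\dagger=W^{-1}Y^*W$. Its elements of order zero form a finite dimensional $\RR(x)$-algebra $\mathcal G_0$. This algebra is semisimple, because $Y^\dagger Y$ is nilpotent only if $Y=0$.

The coefficients of $\partial$ in the elements of order at most one form a two-sided ideal of $\mathcal G_0$. It equals $e\mathcal G_0$ for a central idempotent $e$ of $\mathcal G_0$. Repeated commutators with $x$ show that it contains the leading coefficient of every element of positive order. Hence $(1-e)T$ and $T(1-e)$ lie in $\mathcal G_0$. They commute with $e$, and therefore so does $T$.

Suppose $e\ne1$. As $T$ is diagonalizable on $V_N$, it has an eigenvector $f$ with $h=(1-e)f\neq0$. Since $T(1-e)$ has order zero, $uh$ is an eigenvector with the same eigenvalue for every scalar function $u$. This contradicts nondegeneracy.

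So $e=1$, and $\mathcal G$ contains an operator $Y=\partial+(\text{order zero})$. Then $\frac12(Y-Y^\dagger)=\partial+A$ is skew, with $A$ real and rational. This means that, away from the poles of $A$,
\begin{equation}\label{pearson}
W'=A^*W+WA.
\end{equation}

\medskip
\noindent\emph{Step 2: two auxiliary systems.}
Let $\mathcal W$ be the space of complex symmetric block diagonal matrices $X$ with
$$X'=A^*X+XA,\qquad XY=Y^*X\quad\text{for all }Y\in\mathcal S.$$
Let $\mathcal Z$ be the space of matrices $Z$ with
$$Z'=ZA-AZ,\qquad ZY=YZ\quad\text{for all }Y\in\mathcal S.$$
In each case the first equation eliminates derivatives. The other conditions, together with all their derivatives, then cut out a subspace of $M_R(\CC(x))$, on which the first equation is a first order system with rational coefficients. We consider both analytic and formal solutions of these systems. They do not depend on $N$ or $\alpha$.

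We have $W\in\mathcal W$, $I\in\mathcal Z$, and $W^{-1}X\in\mathcal Z$ for $X\in\mathcal W$. The subspace for $\mathcal W$ contains invertible matrices, so at any point a generic formal solution $X$ is invertible. Its determinant solves a first order equation. It is thus a single term $e^qz^\gamma u$, and $X^{-1}$ is again a finite sum of terms as in Section 2.

\emph{Every exponential part of $\mathcal W$ at $\infty$ has degree at least $\rho$.} To see this, note that near an infinite endpoint \eqref{pearson} gives $W=\Phi\Phi^*$, with $\Phi$ a fundamental matrix of $y'=A^*y$. The moments of $W$ are finite. So by (F2), every exponential part $q$ of this system has $\operatorname{Re}q\to-\infty$ at that endpoint. The set of these $q$ is stable under changing the branch of the root of $x$. Averaging over the branches, we find that $\operatorname{Re}q_0\to-\infty$ as well, where $q_0$ consists of the integer powers in $q$. An exponential part of $\mathcal W$ is a sum of two such $q$. Its integer powers form a polynomial whose real part tends to $-\infty$ at $\rho$ ends of the line, and this polynomial has degree at least $\rho$.

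\medskip
\noindent\emph{Step 3: the index count.}
Let $c\in\CC$. Then $P=T-c$ is holonomic, say of rank $n$. Put $L_p=L_p'=O_p$ for finite $p$, and put $L_\infty=x^NO_\infty$ and $L'_\infty=x^{-N-2}O_\infty$. By Proposition \ref{index}, $P$ on $L_p$ and $P^*$ on $L_p'$ have the same index $\iota_p$, and
\begin{equation}\label{sum}
\delta_p:=n-\iota_p+\irr_p\ge0,\qquad\sum_p\delta_p=2n.
\end{equation}
At each of the $3-\rho$ finite points among $a,\alpha,b$, Proposition \ref{isotropy} gives $\iota_p\le\dim\ker(P|L_p)\le n/2$.

At $\infty$, fix an invertible formal $X_0\in\mathcal W$. Then $\{X_0^{-1}g_1,g_2\}$ is a nondegenerate form on the formal solutions of $P^*$. If $N$ is large, then
\begin{equation}\label{small}
\{X_0^{-1}g_1,Z^*g_2\}=0\quad\text{for }g_1,g_2\in\ker(P^*|L'_\infty)\text{ and all formal }Z\in\mathcal Z.
\end{equation}
Indeed, the left side is a constant. It is also a sum of terms $e^qx^{\gamma-2N}(\log x)^lu$ with $u\in\CC[[1/x]]$, where $\gamma$ runs over a finite set independent of $N$, $T$ and $c$. For large $N$ such a sum has no constant term. We fix such an $N$. Taking $Z=I$ gives $\iota_\infty\le n/2$.

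Next consider the nondegenerate form $\{f_1,X_0f_2\}$ on the formal solutions of $P$. By Step 2 it vanishes if $f_1$ and $f_2$ have exponential parts of degree less than $\rho$, since the exponentials cannot cancel. So at least $n/2$ of the basic solutions in (F1) have exponential parts of degree at least $\rho$. Hence $\irr_\infty\ge\rho n/2$.

These contributions to \eqref{sum} already add up to at least
$$(3-\rho)\frac n2+(1+\rho)\frac n2=2n.$$
So all our inequalities are equalities, and all other $\delta_p$ vanish. Call an isotropic subspace of dimension $n/2$ \emph{Lagrangian}; it equals its own orthogonal complement. We have proved the following, for every $c\in\CC$.

\begin{enumerate}
\item At finite $p\notin\{a,\alpha,b\}$, both $P$ and $P^*$ map $O_p$ onto itself, and all their formal solutions lie in $O_p$.
\item At a finite endpoint $p$, $P$ maps $O_p$ onto itself and $\irr_p=0$. The solutions in $O_p$ form a Lagrangian for $\{f_1,Wf_2\}$.
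\item At $\infty$, $P^*$ maps $L'_\infty$ onto itself, and its solutions in $L'_\infty$ form a Lagrangian. All exponential parts of $P$ have degree at most $\rho$.
\end{enumerate}

\medskip
\noindent\emph{Step 4: analytic continuation.}
In each of these three cases, Proposition \ref{generate}(i) gives a matrix $\Psi$ whose columns are eigenvectors of $T$, or of $T^*$ as appropriate, and form a $\CC[[z]]$-basis of $O_p$ or $L'_\infty$. We study a matrix $Y$ by writing $Y=(Y\Psi)\Psi^{-1}$.

In case (1), let $X\in\mathcal W$ be formal. The columns of $X\Psi$ are eigenvectors of $T^*$, hence power series. So $X$ is a power series. Interchanging $T$ and $T^*$, so is $X^{-1}$ when it exists. These series converge by (F2). Using two different values of $\alpha$, we obtain this conclusion at every $p\in\CC\setminus\{a,b\}$. At a pole of $A$ in $(a,b)$, the two one-sided branches of $W$ have the same Taylor series, so they agree. Thus $W$ is analytic on $(a,b)$, and $W$, $W^{-1}$ and all $X\in\mathcal W$ continue holomorphically along every path in $\CC\setminus\{a,b\}$.

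In case (2), $X\Psi$ and $Z\Psi$ have no exponential parts. So all elements of $\mathcal W$ and $\mathcal Z$ have moderate growth at the finite endpoints.

In case (3), \eqref{small} shows that $Z^*$ preserves the Lagrangian for every $c$. So the columns of $Z^*\Psi$ lie in $L'_\infty$, and $Z$ is a power series in $1/x$. By (F2), all elements of $\mathcal Z$ are holomorphic at $\infty$. Also, for invertible formal $X\in\mathcal W$, the columns of $X^{-1}\Psi$ are eigenvectors of $T$. So the exponential parts of $X^{-1}$ have degree at most $\rho$, and by Cramer's rule so do those of $X$. Invertible elements span $\mathcal W$. Hence $W=O(|x|^Ce^{C|x|^\rho})$ in every sector at $\infty$, for some $C$.

\medskip
\noindent\emph{Step 5: conclusion.}
Let $X\in\mathcal W$ and $Z=W^{-1}X$. By Step 4, $Z$ continues holomorphically along every path in the sphere minus the finite endpoints.

Suppose that $Z$ is single valued. Then it is rational. By (2) and Proposition \ref{generate}(ii) it has no poles at the endpoints, so it is constant. It is block diagonal and satisfies $WZ=Z^*W$. So its real and imaginary parts are self-adjoint for every $W(x)$, and their eigenspaces are orthogonal for every $W(x)$. By irreducibility $Z$ is scalar on each block. Thus the $i$-th block of $X$ is a constant multiple of $W_i$.

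If $\rho\ge1$, the sphere minus the finite endpoints is simply connected, so this applies to every $X\in\mathcal W$. The rational matrices in the subspace defining $\mathcal W$ are combinations of elements of $\mathcal W$ with function coefficients. One of them has a nonzero $i$-th block. Hence $W_i$ is a scalar function times a rational matrix.

If $\rho=0$, let $X$ be the continuation of $W$ once around $a$. Let $f_1,f_2$ be solutions of $P$ holomorphic at $a$. Continuing the identity $\{f_1,Wf_2\}=0$ around $a$ gives $\{f_1,WZf_2\}=0$. So $Z$ preserves the Lagrangian in (2), for every $c$, and $Z=(Z\Psi)\Psi^{-1}$ is holomorphic at $a$. A loop around $a$ generates the fundamental group of the sphere minus $\{a,b\}$, so $Z$ is single valued. Therefore continuation around $a$ multiplies $W_i$ by a constant. The same holds at $b$. As $W_i$ has moderate growth at $a$, $b$ and $\infty$, it is $(x-a)^\beta(b-x)^\gamma$ times a rational matrix, for some $\beta,\gamma\in\CC$.

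In all cases we can write $W_i=w_iH_i$, where $w_i>0$ and $H_i$ is a real matrix polynomial with coprime entries. By \eqref{pearson}, $w_i'/w_i$ is rational. Since $W_i$ is holomorphic and invertible off the endpoints, $w_i$ is holomorphic there, and neither $w_i$ nor $\det H_i$ vanishes there. The growth estimates of Step 4 give $w_i=e^q\prod|x-p|^{\beta_p}$, with $p$ running over the finite endpoints and $q$ a real polynomial of degree at most $\rho$. Finiteness of the moments forces $w_i$ to be a constant multiple of a classical weight. This proves (b). \qed

\subsection{Two examples}
Let $U=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $W=U^*\operatorname{diag}(w_1,w_2)U$. Replacing $T$ by $\widetilde T=UTU^{-1}$ changes the weight into $\operatorname{diag}(w_1,w_2)$, and changes $V_N$ into
$$\widetilde V_N=\{(f,g):\deg f\le N,\ \deg g\le N-1\}+\RR\,(x^{N+1},x^N).$$
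For $w_1=e^{-x^2-2x}$ and $w_2=e^{-x^2+2x}$ we get, up to the order of the coordinates, the weight of \cite{CG06} studied in the last example of \cite{GPZ20}. Its orthogonal polynomials are eigenfunctions of a second order operator.

\begin{thm}
For this weight and any $N$ and $\alpha$, every operator of order at most $N$ that commutes with $S$ is a scalar multiple of the identity.
\end{thm}

\begin{proof}
By Proposition \ref{crit} and the analyticity of $W$, such an operator is admissible and preserves $V_N$. Let $T_{il}$ be the entries of $\widetilde T$. We have $w_1T_{12}=T_{21}^*w_2$, and $w_1/w_2$ is not rational, so $T_{12}=T_{21}=0$. Each $T_{ii}$ is then admissible for $w_i$. It preserves the polynomials of degree at most $k$ and those of degree at most $k-1$, where $k=N+1$ for $i=1$ and $k=N$ for $i=2$.

Let its order be $2j\le N$, and suppose $j\ge1$. In Proposition \ref{normal}, part (i) gives $\ell\ge j$. Then $\Gamma(n)=0$ for $k-j\le n\le k$, which contradicts part (ii). So each $T_{ii}$ has order zero and is a constant. The two constants are equal because $\widetilde T$ maps $(x^{N+1},x^N)$ into $\widetilde V_N$.
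\end{proof}

Now take $w_1=w_2=1$ on $(-1,1)$, and put $h_k=\partial(1-x^2)(x-\alpha)\partial+k(k+2)x$.

\begin{thm}
Let $W=\left(\begin{smallmatrix}1&x\\x&1+x^2\end{smallmatrix}\right)$ on $(-1,1)$. For every $N\ge0$ and every $\alpha$, the operator $S$ commutes with $T=U^{-1}\widetilde TU$, where
$$\widetilde T=\begin{pmatrix}\dfrac{h_{N+1}-\alpha(N+1)(N+2)}{2N+3}&1\\[8pt]1&\dfrac{h_{N-1}-\alpha N(N+1)}{2N+1}\end{pmatrix}.$$
However, the only differential operators having the orthogonal polynomials of $W$ as eigenfunctions are the scalar multiples of the identity.
\end{thm}

\begin{proof}
The operator $T$ is admissible, and
$$h_kx^n=(k-n)(k+n+2)x^{n+1}+\alpha n(n+1)x^n+\text{lower terms}.$$
So $\widetilde T(x^N,0)$ is $(x^{N+1},x^N)$ plus lower terms in each component, and $\widetilde T(x^{N+1},x^N)$ has components of degrees at most $N$ and $N-1$. The lower monomials are also mapped into $\widetilde V_N$. Proposition \ref{crit} gives the first claim.

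Now let $T$, which we may take real, have the orthogonal polynomials as eigenfunctions. By \cite{GT07}, it has an adjoint on $\PP$ that is a differential operator with the same property. So $\widetilde T=(T_{il})$ and $\widetilde T^*$ have polynomial coefficients, are mutually adjoint on $\PP$, and preserve every $\widetilde V_N$.

Write $T_{il}=\sum_kx^ky_{il,k}(x\partial)$. Then $T_{il}^*=\sum_kx^ky_{il,k}(-x\partial-1-k)$, so $T_{il}$ and $T_{il}^*$ raise degrees by the same amount. If they do not raise degrees, both are diagonal in the Legendre basis, with eigenvalues $y_{il,0}(n)=y_{il,0}(-n-1)$.

Applying $\widetilde T$ to $(x^N,0)$ shows that $T_{21}$ does not raise degrees, that $T_{11}$ raises them by at most one, and that $y_{11,1}=y_{21,0}$. Using $\widetilde T^*$, we see that $T_{12}$ does not raise degrees either. Applying $\widetilde T$ to $(x^{N+1},x^N)$ now gives $y_{11,1}=0$. Hence $T_{21}=0$, and likewise $T_{12}=0$. The same vector shows that $T_{22}$ does not raise degrees and that $y_{11,0}(n+1)=y_{22,0}(n)$. Together with the two reflection symmetries, this gives $y_{22,0}(n+2)=y_{22,0}(n)$. So $y_{11,0}$ and $y_{22,0}$ are the same constant.
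\end{proof}

\section{Properties of the relevant differential operators}\label{aux}

This section contains the five propositions used above.

\subsection{Local solutions and their number}

\begin{prop}\label{isotropy}
Let $P$ have polynomial coefficients and be holonomic of rank $n$, with $WP=\pm P^*W$. Let $p\in\{a,\alpha,b\}$ be finite, with $B_p=0$. Then $\ker(P|O_p)$ has dimension at most $n/2$. Its elements are the Taylor series of solutions that form an isotropic subspace for $\{f,Wg\}$.
\end{prop}

\begin{proof}
On a short interval adjacent to $p$, $W$ maps the solutions of $P$ bijectively to those of $P^*$. By (F1), $\{f,Wg\}$ is a nondegenerate form on them. By (F2), a basis of $\ker(P|O_p)$ consists of the Taylor series of true solutions, smooth up to $p$. For two of these, the constant $\{f,Wg\}$ equals $B_p(f,g)=0$.
\end{proof}

\begin{prop}\label{index}
Let $P$ have polynomial coefficients, be holonomic of rank $n$, and preserve $x^NO_\infty$. With $L_p,L_p'$ as in Section 3.2, $P$ on $L_p$ and $P^*$ on $L_p'$ have the same finite index $\iota_p$, and \eqref{sum} holds.
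\end{prop}

\begin{proof}
Let $\Sigma$ be as in (F3), and let $\mathcal R_\Sigma$ be the space of rational vector functions with poles in $\Sigma$. Partial fractions give an exact sequence, compatible with $P$,
$$0\longrightarrow V_N\otimes\CC\longrightarrow\mathcal R_\Sigma\longrightarrow\bigoplus_{p\in\Sigma}K_p/L_p\longrightarrow0.$$
By (F3), $P$ has finite index on each $K_p/L_p$, hence on $L_p$, and these two indices are opposite. Its index on $V_N\otimes\CC$ is zero. So
$$n(2-|\Sigma|)-\sum_{p\in\Sigma}\irr_p=-\sum_{p\in\Sigma}\iota_p.$$
This holds for all large $\Sigma$, and it is the identity in \eqref{sum}. Also $\iota_p\le n$ by (F1). Finally, the residue pairing identifies $L_p'$ with the dual of $K_p/L_p$, and $P^*$ with the transpose of $P$.
\end{proof}

The first part of the next proof is Dixmier's countable dimension argument.

\begin{prop}\label{generate}
Let $L=z^kO_p$, and let $T$ be a differential operator with rational coefficients such that $(T-c)L=L$ for every $c\in\CC$.
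\begin{itemize}
\item[(i)] Some $R$ eigenvectors of $T$ form a $\CC[[z]]$-basis of $L$.
\item[(ii)] Every matrix $Z$ over $\CC((z))$ that commutes with $T$ preserves $L$.
\end{itemize}
\end{prop}

\begin{proof}
The space $L$ is the dual of the space $\Delta$ of functionals that depend on finitely many coefficients, and $T$ is the transpose of an endomorphism $T'$ of $\Delta$. Every $T'-c$ is injective, so $\Delta$ is a torsion-free $\CC[T']$-module. If (i) fails, some nonzero functional $\psi$ on $L/zL$ kills all eigenvectors. Then $\psi\in(T'-c)\Delta$ for every $c$. The elements $(T'-c)^{-1}\psi$ are linearly independent and uncountable in number. This is impossible, as $\Delta$ has countable dimension.

For (ii), note that $T$ acts on the finite dimensional space $(L+ZL)/L$. So $u(T)ZL\subset L$ for some nonzero polynomial $u$. Since $u(T)L=L$, we get $ZL=Zu(T)L\subset L$.
\end{proof}

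\subsection{Symmetric operators for a classical weight}
The description of these operators in terms of $x$ and $D$ is essentially known, see \cite{Mi05,CGYZ24}. We prove the version that we need.

\begin{prop}\label{normal}
Let $w$ be classical. The finite sums
\begin{equation}\label{form}
X=\sum_{i\ge0}\sum_{j=0}^m\big(C_{ij}x^iD^j+C_{ij}^*D^jx^i\big),
\end{equation}
with real matrices $C_{ij}$ that are symmetric when $ij=0$, are formally symmetric for $wI$, have $B_a=B_b=0$, and determine the $C_{ij}$. Conversely, let $X\neq0$ be admissible for $wI$ and of order at most $2m$.
\begin{itemize}
\item[(i)] $X$ has the form \eqref{form}. If $\ell$ is the largest $i$ that occurs, the coefficient of $\partial^{2m}$ is $\varphi^mG$, where $G$ is zero or a polynomial of degree at most $\ell-m$.
\item[(ii)] For constant vectors $v$ we have $X(x^nv)=x^{n+\ell}\Gamma(n)v+\text{lower terms}$. If $\ell\ge1$, the matrix $\Gamma(n)$ is zero for at most $m$ integers $n\ge0$.
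\item[(iii)] If $XV_N\subset V_{N+s}$ with $N\ge m$ and $s\ge0$, then $\deg G\le s$.
\end{itemize}
\end{prop}

\begin{proof}
The sums \eqref{form} are symmetric because $x$ and $D$ are. The operators $x^iD^j+D^jx^i$ and $x^iD^j-D^jx^i$ have leading terms
\begin{equation}\label{lead}
2x^i\sigma^j\partial^{2j}\qquad\text{and}\qquad-2ij\,x^{i-1}\sigma^j\partial^{2j-1}.
\end{equation}
So the $C_{ij}$ are determined by $X$.

Let $X$ be formally symmetric of order $k$, with polynomial coefficients and leading coefficient $F=(-1)^kF^*$. Suppose that $B_p=0$ at a finite point $p$. If $F_{il}\ne0$, the scalar operator $X_{il}+(-1)^kX_{li}$ has order $k$ and leading coefficient $2F_{il}$. By the index formula on $\CC[[x-p]]$, it has at least $k-\operatorname{ord}_pF_{il}$ independent power series solutions. Proposition \ref{isotropy} gives $\operatorname{ord}_pF_{il}\ge k/2$.

Applied at the endpoints, this shows that $\sigma^{\lceil k/2\rceil}$ divides $F$. By \eqref{lead} we can lower the order by subtracting a sum of the form \eqref{form}, and induction gives \eqref{form} for $X$. The coefficient of $\partial^{2m}$ is $\sigma^m\sum_i(C_{im}+C_{im}^*)x^i$. The same vanishing estimate at $\alpha$ completes (i).

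Write $Dx^n=\lambda_nx^n+\text{lower terms}$. Then
$$\Gamma(n)\pm\Gamma(n)^*=\sum_{j=0}^m(C_{\ell j}\pm C_{\ell j}^*)(\lambda_n^j\pm\lambda_{n+\ell}^j).$$
Here $\lambda_n$ is a nonzero multiple of $n$, or $\lambda_n=-n(n+\beta+\gamma+1)$ in the Jacobi case. Let $\ell\ge1$ and $u=\lambda_n+\lambda_{n+\ell}$. In either case $u$ is strictly monotone for $n\ge0$, and $(\lambda_n-\lambda_{n+\ell})^2$ is nonzero for $n\ge0$ and is a polynomial in $u$ of degree at most one. Therefore $\lambda_n^j+\lambda_{n+\ell}^j$ and $(\lambda_n^j-\lambda_{n+\ell}^j)/(\lambda_n-\lambda_{n+\ell})$ are polynomials in $u$, of degrees exactly $j$ and $j-1$. So one of $\Gamma+\Gamma^*$ and $(\Gamma-\Gamma^*)/(\lambda_n-\lambda_{n+\ell})$ is a nonzero polynomial in $u$ of degree at most $m$. This proves (ii).

For (iii), if $\ell>m+s$ then $\Gamma(n)=0$ for $N-m\le n\le N$, contrary to (ii).
\end{proof}

\subsection{Splitting the eigenvalues of $S$}
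The sign argument in the next proof is used for scalar weights in \cite{T26}.

\begin{prop}\label{perturb}
For any weight, $V_N$ is a limit of subspaces $V$ of the same dimension, with $V_{N-1}\subset V\subset V_{N+1}$, on which $\langle\,,\rangle_\alpha$ has simple eigenvalues relative to $\langle\,,\rangle$.
\end{prop}

\begin{proof}
Let $\lambda\in(0,1)$ be an eigenvalue on $V_N$, with eigenspace $V^\lambda$. Put $\omega(f,g)=\langle f,g\rangle_\alpha-\lambda\langle f,g\rangle$, so that $\omega(V^\lambda,V_N)=0$. Let $\hat f\in\RR^R$ be the coefficient of $x^N$ in $f$. For nonzero $f\in V^\lambda$ we have
$$\omega(f,x^{N+1}\hat f)=\omega(f,(x-\alpha)f)=\int_a^b(\mathbf 1_{x<\alpha}-\lambda)(x-\alpha)f^*Wf\,dx<0.$$
So the maps $f\mapsto\hat f$ and $f\mapsto\omega(f,x^{N+1}\,\cdot\,)\in(\RR^R)^*$ are both injective on $V^\lambda$.

For a real matrix $C$ consider $V(t)=\{f+tx^{N+1}C\hat f:f\in V_N\}$. By first order perturbation theory, the derivatives at $t=0$ of the eigenvalues issuing from $\lambda$ are the eigenvalues, relative to $\langle\,,\rangle$, of the form
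$$\omega(f,x^{N+1}C\hat g)+\omega(g,x^{N+1}C\hat f),\qquad f,g\in V^\lambda.$$
By the two injectivity statements, every symmetric form on $V^\lambda$ arises from some $C$. So for generic $C$ these derivatives are distinct, for all $\lambda$ at once. Then $V(t)$ has the required property for all small $t\ne0$.
\end{proof}

\section{Conclusion and outlook}

Theorem \ref{main} decides the existence of a nondegenerate commuting operator of bounded order for every smooth real matrix weight. The answer can be read off from the weight, and the two examples show that it is independent of bispectrality.

In the orthonormal basis of $V_N$, the operator in (c) is a block band matrix of bandwidth at most $4\kappa+4$, by Proposition \ref{crit} and symmetry. Diagonalizing it reduces the eigenvalue problem for $S$ to a space of dimension at most $2\kappa$, however large $N$ is.

Three questions remain open. We have not shown that the bounded number of multiple eigenvalues can always be removed. We have not determined the least possible order, which is two for the weight of \cite{GPZ17} and is in general only bounded above by our count. Finally, we do not know whether the word ``nondegenerate'' in (a) can be replaced by ``non-scalar'' when the weight is irreducible.

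\end{document}
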